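\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}} \def\bbZ{\mathbb{Z}} \def\bbQ{\mathbb{Q}}
\def\bbT{\mathbb{T}} \def\bbC{\mathbb{C}}
\def\dd{\mathrm{d}} \def\cc{\mathrm{c}} \def\ii{\mathrm{i}} \def\ee{\mathrm{e}}
\def\id{\mathrm{id}} \def\Hom{\mathrm{Hom}} \def\Ext{\mathrm{Ext}}
\def\Map{\mathrm{Map}} \def\ch{\mathrm{ch}} \def\tr{\mathrm{tr}}
\DeclareMathOperator*{\colim}{colim}
\def\Loc{\mathsf{Loc}} \def\DD{\mathsf{D}}
\def\GG{\mathfrak{G}} \def\HH{\mathfrak{H}} \def\Alg{\mathfrak{A}} \def\Sol{\mathfrak{S}}
\def\PP{\mathcal{P}} \def\RR{\mathcal{R}} \def\FF{\mathcal{F}} \def\ZZ{\mathcal{Z}}
\def\sk{\vspace{2mm}}

\title{Quadratic currents and locally covariant quantization\\ of self-dual Abelian gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

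\begin{document}
\maketitle

\begin{abstract}
We construct locally covariant quantum field theories for self-dual Abelian gauge fields whose charges are quantized in a generalized cohomology theory. They include the chiral gauge field in every dimension $4k+2$ and the Ramond-Ramond fields of type IIA and type IIB. The construction refines the graded Heisenberg groups of Freed, Moore and Segal, which are defined up to non-unique isomorphism on compact spatial manifolds, to a functor on globally hyperbolic spacetimes of arbitrary topology with suitable background structure. The resulting $C^\ast$-algebras satisfy graded causality and the time-slice axiom, and we determine their relative commutants.
\end{abstract}

\paragraph*{Keywords:} self-dual gauge fields, Ramond-Ramond fields, differential cohomology, Heisenberg groups, locally covariant quantum field theory
\paragraph*{MSC 2020:} 81T05, 81T13, 81T20, 55N20, 19L50

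\tableofcontents

\section{Introduction and summary}

A linear bosonic field theory assigns to each globally hyperbolic spacetime $M$ a real vector space $\GG(M)$ of solutions with spacelike compact support, together with a presymplectic form $\sigma$. It is quantized by imposing the Weyl relations
\begin{equation}\label{eqn:Weyl}
W(x)\,W(y)=\ee^{\pi\ii\,\sigma(x,y)}\,W(x+y)~.
\end{equation}
No choices enter these relations. The quantum algebras therefore depend functorially on $M$, which is the basic requirement of locally covariant quantum field theory \cite{BFV}.
\sk

For Abelian gauge fields with Dirac charge quantization, $\GG(M)$ is only an Abelian group, namely a differential cohomology group of a Cauchy surface, and $\sigma$ takes values in $\bbT=\bbR/\bbZ$. The phase in (\ref{eqn:Weyl}) is then undefined. If the theory has independent electric and magnetic variables, one can replace it by the pairing of the electric part of $x$ with the magnetic part of $y$. A {\em self-dual} field has no such splitting. The main examples are the gauge fields with self-dual $p$-form field strength in dimension $2p$, for $p$ odd, and the Ramond-Ramond fields of type II string theory, whose charges are quantized in K-theory \cite{MW,FH00}. Freed, Moore and Segal \cite{FMSa,FMSb} showed that these fields are described by a $\bbZ_2$-graded central extension of the phase space by $U(1)$, in which lifts $\tilde x,\tilde y$ of $x,y$ satisfy
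\begin{equation}\label{eqn:Heis}
\tilde x\,\tilde y=(-1)^{|x|\,|y|}\,\ee^{2\pi\ii\,\sigma(x,y)}\,\tilde y\,\tilde x~.
\end{equation}
See \cite{Szabo,MS} for reviews. They work on compact spatial manifolds, and (\ref{eqn:Heis}) determines the extension only up to a non-unique isomorphism, because every character of the phase space defines an automorphism. Hence these groups do not come with maps for embeddings of spacetimes, nor with preferred identifications for different Cauchy surfaces.
\sk

One does obtain a functor by using $\ee^{2\pi\ii\,\sigma(x,y)}$ itself as the multiplier in (\ref{eqn:Weyl}). This gives the central extensions of Gomi \cite{Gomi} and the self-dual quantum field theories of Becker, Benini, Schenkel and Szabo \cite{BBSS}, both for ordinary cohomology. The commutator is then $2\sigma$ rather than $\sigma$. These theories have no fermionic operators and all fluxes of order two are central. On the circle one gets the loop group of $U(1)$ at level two, whereas (\ref{eqn:Heis}) describes level one, i.e.\ the free chiral fermion \cite{Segal}. A recent treatment of classical $p$-form theories by derived geometry is given in \cite{EGSW}. To our knowledge, beyond two dimensions it has remained open whether there is a locally covariant quantum field theory with the commutation relations (\ref{eqn:Heis}).
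\sk

In this paper we construct such theories. The input is a set of {\em self-dual data} in dimension $m\geq 2$, defined in Subsection \ref{subsec:data}. It includes a spectrum $E$, a type $X$ of tangential structure and a quadratic refinement of a self-duality of $E$. We provide these data for the chiral field in every dimension $4k+2$, where $X$ describes Wu structures, and for both Ramond-Ramond fields, where $X$ describes spin structures. A {\em background} on a spacetime is an $X$-structure together with a flat torsion source. It is called {\em admissible} if it satisfies the Gauss law of Subsection \ref{subsec:Gauss}. Our result is the following.
\sk

{\em For any self-dual data there is a functor $\HH$ from globally hyperbolic spacetimes with admissible background to $\bbZ_2$-graded central extensions by $U(1)$, and an associated functor $\Alg$ to non-zero $\bbZ_2$-graded unital $C^\ast$-algebras, with these properties:
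\begin{itemize}
\item[(Q1)] Every $X$-structure on every spacetime is part of an admissible background. Admissible backgrounds pull back to admissible backgrounds.
\item[(Q2)] For every spacelike Cauchy surface $Y\subset M$, the group $\HH(M)$ is an extension of the compactly supported differential cohomology group $\check E_\cc(Y)$. It satisfies (\ref{eqn:Heis}), where $\sigma$ is the differential refinement of the self-duality pairing of $E$.
\item[(Q3)] If $M_1\to M\leftarrow M_2$ have causally disjoint images, then the images of $\Alg(M_1)$ and $\Alg(M_2)$ graded commute in $\Alg(M)$.
\item[(Q4)] If the image of $f:M\to M'$ contains a Cauchy surface, then $\Alg(f)$ is an isomorphism.
\item[(Q5)] For every $f:M\to M'$, the graded commutant of the image of $\Alg(f)$ is the closed span of those $\tilde y\in\HH(M')$ whose underlying solution is gauge trivial on $M$. In particular, $\Alg(M)$ has trivial graded center if $M$ has compact Cauchy surfaces.
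\end{itemize}}
As for other Abelian gauge theories \cite{BBSS}, the morphisms $\Alg(f)$ need not be injective. We do not study states or Euclidean partition functions, and our Ramond-Ramond fields are not twisted by an $H$-flux.
\sk

Several ingredients are known. Quadratic refinements were introduced for the partition functions of self-dual fields by Witten \cite{Wit97,Wit00} and developed in \cite{FH00,Freed,HS,BM,HTY}. The refinements in our examples are versions of theirs. Central extensions are obtained by transgression in \cite{Brylinski}, and presymplectic forms from conserved currents in \cite{Zuckerman}. As in \cite{BSS}, we keep all gauge transformations in the local description and pass to homotopy groups only after the local-to-global step. Our main observation is that the real part of the quadratic refinement vanishes identically on the nerve of the group of self-dual field strengths. This turns the refinement into a conserved current which takes values in a local system of spectra. The current can be integrated using the causal structure alone, and its integral is the Heisenberg group.
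\sk

We proceed in three steps. In Section \ref{sec:conf} we define self-dual data, construct the examples and solve the Cauchy problem for the gauge field configurations. In Section \ref{sec:Heis} we construct the current, integrate it and obtain the functor $\HH$. In Section \ref{sec:obs} we compute the commutators and prove the remaining properties of $\Alg$. Appendix \ref{app:dual} collects the facts on duality of spectra that we use, and Appendix \ref{app:ext} explains how graded central extensions arise from pointed maps.


\section{\label{sec:conf}Self-dual gauge field configurations}

Throughout, spaces and spectra are treated $\infty$-categorically, so that fibers and pullbacks are homotopy fibers and homotopy pullbacks. For a local system of spectra $L$ on a manifold $N$ we write $\Gamma(N;L)$ for its spectrum of sections. For $S\subseteq N$ closed, $\Gamma_S(N;L)$ is the fiber of the restriction to $N\setminus S$, and $\Gamma_\cc(N;L)$ is the colimit of these over compact $S$. For a spectrum $E$ and an Abelian group $A$, we write $E_A$ for the smash product of $E$ with the Moore spectrum of $A$. All coefficient groups are discrete. The dualizing spectra $I_\bbZ$ and $I_\bbT$, with their fiber sequence $I_\bbZ\to H\bbR\to I_\bbT$, are recalled in Appendix \ref{app:dual}.

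\subsection{\label{subsec:data}Self-dual data}

Let $E$ be a spectrum with finitely generated homotopy groups. Put $V_p=\pi_pE\otimes\bbR$ and let $HV$ be the associated Eilenberg-MacLane spectrum. A form of {\em total degree} $k$ on $N$ is an element $\omega=(\omega_p)$ of $\bigoplus_p\Omega^{p+k}(N;V_p)$. Let $X$ be a space with an oriented vector bundle $\tau$ of rank $m$. For a spectrum $F$, we denote by $\Sigma^\tau F$ the local system on $X$ obtained by suspending along the fibers of $\tau$. The orientation gives $\Sigma^\tau H\bbR\simeq\Sigma^mH\bbR$. Composition with $I_\bbZ\to H\bbR$ is called {\em realification}.
\sk

Suppose that we are given non-degenerate pairings $V_p\times V_{m-p}\to\bbR$ such that the $(m+2)$-form
\begin{equation}\label{eqn:wedge}
\langle\Theta\wedge\Theta'\rangle:=\sum_p\,\langle\Theta_p\wedge\Theta'_{m-p}\rangle
\end{equation}
is symmetric in forms $\Theta,\Theta'$ of total degree $1$. For $\omega$ of total degree $0$ and $\alpha$ of total degree $0$ or $-1$, we put
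\begin{equation}
(\alpha,\omega):=\sum_p\,(-1)^p\,\langle\alpha_p\wedge\omega_{m-p}\rangle~.
\end{equation}
For $\omega,\omega'$ of total degree $0$ and auxiliary coordinates $s,t$ one has
\begin{equation}\label{eqn:dsdt}
\big\langle(\dd s\wedge\omega)\wedge(\dd t\wedge\omega')\big\rangle=\dd s\wedge\dd t\wedge(\omega,\omega')~.
\end{equation}
Hence the $m$-form $(\omega,\omega')$ is antisymmetric in $\omega$ and $\omega'$.
\sk

Let $\RR(N)$ be the simplicial Abelian group of closed forms of total degree $1$ on $\Delta^\bullet\times N$, and $\RR'(N)$ that of closed real $(m+2)$-forms. The de Rham theorem gives equivalences of infinite loop spaces
\begin{equation}
\RR(N)\simeq\Map(N,\Omega^\infty\Sigma HV)~,\qquad \RR'(N)\simeq\Map\big(N,K(\bbR,m+2)\big)~,
\end{equation}
natural in $N$, and spaces embed fully faithfully into sheaves on manifolds via $Z\mapsto\Map(-,Z)$, see \cite{HS,BNV}. The natural map
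\begin{equation}\label{eqn:Q}
Q:\RR(N)\longrightarrow\RR'(N)~,\qquad\Theta\longmapsto\tfrac12\,\langle\Theta\wedge\Theta\rangle
\end{equation}
is therefore induced by a pointed map $\Omega^\infty\Sigma HV\to K(\bbR,m+2)$, which we also call $Q$. On cohomology it acts by the corresponding cup product. Let $B$ be the base point component of $\Omega^\infty\Sigma E$.
\sk

{\em Self-dual data} consist of $E$, $(X,\tau)$ and the pairings above, together with the following items. The maps and homotopies in (D1)--(D3) are parametrized by $X$.
\begin{itemize}
\item[(D1)] An equivalence of $H\bbR$-modules $E_\bbR\simeq HV$. We write $\rho:E\to HV$ for the resulting map.
\item[(D2)] A pairing $b:\Sigma E\wedge\Sigma E\to\Sigma^{\tau+2}I_\bbZ$ whose adjoint $E\to\Sigma^\tau I_\bbZ E$ is an equivalence, and whose realification is homotopic to the pullback of (\ref{eqn:wedge}) along $\rho\wedge\rho$.
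\item[(D3)] A pointed map $q:B\to\Omega^\infty\Sigma^{\tau+2}I_\bbZ$ and a pointed homotopy $\eta$ from its realification to $Q\circ\rho$. We require that the cross effect $\Delta q(x,y)=q(x+y)-q(x)-q(y)$ is homotopic to $b$ on $B\wedge B$.
\item[(D4)] Linear isomorphisms $\kappa_p:V_p\to V_{m-p}$, for $0\leq p\leq m$. On an oriented Lorentzian $m$-manifold they define the operator $\DD\omega=\sum_p\ast\,\kappa_p(\omega_p)$ on forms of total degree $0$. We require that $\DD^2=\id$, and that $(\omega,\omega')=0$ whenever $\DD\omega=\omega$ and $\DD\omega'=\omega'$.
\end{itemize}
The field equations are $\dd\omega=0$ and $\DD\omega=\omega$.
\sk

In our examples $m\equiv2$ mod $4$ and $\dim V_p\leq1$, and then (D4) is easy to satisfy. Choose $\kappa_p$ freely for $p<m/2$ and let $\DD^2=\id$ determine $\kappa_{m-p}$. Take $\kappa_{m/2}=\pm1$, which is allowed because $\ast^2=\id$ in the middle degree. On $\DD$-invariant forms, $(\omega,\omega')$ is a linear combination of the forms $\omega_p\wedge\ast\omega_p'$. It is thus both symmetric and antisymmetric, so it vanishes.

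\subsection{Chiral gauge fields}

Let $m=2p$ with $p$ odd and $E=\Sigma^pH\bbZ$, so that $B=K(\bbZ,p+1)$. We take for $\rho$ the standard map, for (\ref{eqn:wedge}) the wedge product, and for $b$ the cup product followed by the canonical map $H\bbZ\to I_\bbZ$. Then (D1) and (D2) hold. Let $X$ be the fiber of the Wu class $\nu_{p+1}:BSO(m)\to K(\bbZ_2,p+1)$. An $X$-structure is called a {\em Wu structure}. Every oriented $m$-manifold has one, because its class $\nu_{p+1}$ is dual to the operation $\mathrm{Sq}^{p+1}$ on $H_\cc^{p-1}$, which is zero.
\sk

We now verify (D3). Homotopy classes of maps $q$ form the group $[X^{-\tau}\wedge B,\Sigma^2I_\bbZ]$, where $X^{-\tau}$ is the Thom spectrum. Elements of $\pi_2(X^{-\tau}\wedge B)$ are represented by closed $(m+2)$-manifolds $W$ with $TW$ stably isomorphic to a pullback of $\tau$, together with a class $x\in H^{p+1}(W;\bbZ)$. By Wu's formula, $x^2\equiv\nu_{p+1}\,x=0$ mod $2$. Hence
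\begin{equation}
(W,x)\longmapsto\tfrac12\int_Wx^2
\end{equation}
is an integer-valued homomorphism, and by (\ref{eqn:UCT}) it comes from a class $q$. Maps to $\Sigma^2H\bbR$ are determined by their effect on $\pi_2$, so a homotopy $\eta$ exists. Finally, $\pi_1(X^{-\tau}\wedge B\wedge B)=0$ for connectivity reasons. By (\ref{eqn:UCT}), the maps $\Delta q$ and $b$ are determined by their effect on $\pi_2$, where both give $\int_Wx\,y$.

\subsection{Ramond-Ramond fields}

Let $m=10$, $X=B\mathrm{Spin}(10)$ and $\Sigma E=\Sigma^{-i}KU$. The case $i=0$ is type IIB, with $B=BU$ and field strengths of odd degree. The case $i=1$ is type IIA, with $B=U$ and field strengths of even degree. We write $\beta$ for the Bott class and $r$ for the transfer from complex to real or Real K-theory.
\sk

By (\ref{eqn:UCT}), the isomorphism $\pi_{12}KO\cong\bbZ$ comes from a map $KO\to\Sigma^{12}I_\bbZ$. Together with the Thom isomorphism of \cite{ABS}, it gives a map over $X$
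\begin{equation}
\varepsilon:KO\simeq\Sigma^{\tau-10}KO\longrightarrow\Sigma^{\tau+2}I_\bbZ~.
\end{equation}
Complexification is multiplication by $2$ on $\pi_{12}$, so the realification of $\varepsilon$ sends $\xi$ to the degree $12$ part of $\frac12\,\hat A(\tau)\,\ch(\xi_\bbC)$. We put
\begin{equation}
b(x,y):=\varepsilon\,r\big(\beta^{-i}\,x\,\bar y\big)~,\qquad\rho:=\sqrt{\hat A(\tau)}\ \ch~.
\end{equation}
The map $r:\pi_{12}KU\to\pi_{12}KO$ is an isomorphism, so $b$ is perfect on homotopy groups and its adjoint is an equivalence. Its realification is the degree $12$ part of $\rho(x)\,\rho(\bar y)$. Conjugation acts by $(-1)^a$ on the component of $\rho$ of degree $2a-i$, and we include this sign in (\ref{eqn:wedge}). Two components of degrees $2a-i$ and $2a'-i$ are paired when $a+a'=6+i$, so (\ref{eqn:wedge}) is symmetric in both cases. This proves (D1) and (D2).
\sk

For (D3) we use the norm to Real K-theory \cite{Atiyah}, as in \cite{FH00,Freed}. A complex vector bundle $\xi$ on a finite pointed complex $Z$ gives a Real bundle $n(\xi)=\xi\boxtimes\bar\xi$ on $Z\times Z$, where the involution exchanges the factors. It satisfies
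\begin{equation}
n(\xi\oplus\xi')=n(\xi)+n(\xi')+r(\xi\boxtimes\bar\xi')~.
\end{equation}
The last term is biadditive, so $n$ extends uniquely to $K(Z)$ with the same identity. If $z$ is a reduced class, then $n(z)$ vanishes on $Z\vee Z$. The restriction $KR^\ast(Z\times Z)\to KR^\ast(Z\vee Z)$ is onto, as one sees from transfers of classes pulled back from one factor. Hence $n(z)$ is a well-defined element of $\widetilde{KR}(Z\wedge Z)$.
\sk

Now take $Z=S^i\wedge C$ for a finite pointed complex $C$, and restrict along the diagonal of $C$. The space $S^i\wedge S^i$ is the one-point compactification of $\bbC^i$ with complex conjugation. Real Bott periodicity therefore gives a natural operation $n:\widetilde K^{-i}(C)\to\widetilde{KO}(C)$ with
\begin{equation}\label{eqn:norm}
n(x+y)=n(x)+n(y)+r\big(\beta^{-i}\,x\,\bar y\big)~,\qquad n(x)_\bbC=\beta^{-i}\,x\,\bar x~.
\end{equation}
The fibers of $\Omega^\infty\Sigma^{\tau+2}I_\bbZ$ are $12$-truncated, so maps into them from $B$ or $B\wedge B$ can be defined and compared on finite skeleta. Thus $q:=\varepsilon\circ n$ is defined, and (D3) follows from (\ref{eqn:norm}).

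\subsection{\label{subsec:conf}Configuration spaces}

From now on we fix arbitrary self-dual data. A {\em spacetime} is a connected, oriented and time-oriented globally hyperbolic Lorentzian $m$-manifold. Morphisms are isometric embeddings which preserve both orientations and have open causally convex image. A {\em background} on $M$ is a lift $M\to X$ of the classifying map of the oriented bundle $TM$, together with a map
\begin{equation}
w:M\longrightarrow\Omega^\infty E_{\bbQ/\bbZ}~.
\end{equation}
A morphism of spacetimes with background includes a homotopy between the background of the source and the pullback of that of the target. Our functors take values in ordinary categories, so they depend only on the class of this homotopy.
\sk

Let $N$ be an open subset of $M$ or of a smooth spacelike Cauchy surface $Y\subset M$. In the first case, let $\ZZ(N)$ be the vector space of closed $\DD$-invariant forms of total degree $0$. In the second case, let it be the space of all closed forms of total degree $0$. By (D4), respectively because $\dim Y<m$, we have
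\begin{equation}\label{eqn:isotropic}
(\omega,\omega')=0\qquad\text{for all }\omega,\omega'\in\ZZ(N)~.
\end{equation}
A $k$-simplex in the nerve $\mathrm{B}\ZZ(N)$ of the discrete group $\ZZ(N)$ is a tuple $(\omega^0,\dots,\omega^k)$ modulo simultaneous translation. In barycentric coordinates, the formula
\begin{equation}\label{eqn:Whitney}
\mathrm{B}\ZZ(N)\longrightarrow\RR(N)~,\qquad(\omega^0,\dots,\omega^k)\longmapsto\sum_l\,\dd t_l\wedge\omega^l
\end{equation}
defines a homomorphism of simplicial Abelian groups. Using $\rho$, we form the pullback of infinite loop spaces
\begin{equation}\label{eqn:P}
\PP(N):=\mathrm{B}\ZZ(N)\times_{\RR(N)}\Map(N,B)~.
\end{equation}
For $S\subseteq N$ closed, a subscript $S$ on any of these spaces denotes the fiber of the restriction to $N\setminus S$, and $\ZZ_S(N)$ denotes the forms supported in $S$.
\sk

The loop space $\Omega\PP_S(N)$ is the pullback of $\ZZ_S(N)\to\Omega^\infty\Gamma_S(N;HV)\leftarrow\Omega^\infty\Gamma_S(N;E)$. This is the usual space of differential cocycles \cite{HS,BNV} with curvature in $\ZZ_S(N)$. Thus $\pi_1\PP_S(N)$ is the group of gauge classes of fields supported in $S$, and $\pi_2\PP_S(N)$ consists of automorphisms of the trivial field. An element $x\in\pi_1\PP_S(N)$ has a curvature $\omega_x$ and a class $[x]\in\pi_0\Gamma_S(N;E)$. The cofiber of $\rho$ is $E_\bbT$, which gives an isomorphism and an exact sequence
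\begin{subequations}\label{eqn:exact}
\begin{gather}
\pi_2\PP_S(N)\cong\pi_2\Gamma_S(N;E_\bbT)~,\\
0\longrightarrow\pi_1\Gamma_S(N;E_\bbT)\longrightarrow\pi_1\PP_S(N)\longrightarrow\ZZ_S(N)\longrightarrow\pi_0\Gamma_S(N;E_\bbT)~.
\end{gather}
\end{subequations}
For $K\subset M$ compact, the causal future and past $J^\pm(K)$ are closed, and we write $J(K)$ for their union. With colimits taken over compact subsets, we define
\begin{subequations}
\begin{align}
\Sol(M)&:=\pi_1\PP(M)~,&\GG(M)&:=\colim_{K\subset M}\,\pi_1\PP_{J(K)}(M)~,\\
\check E(Y)&:=\pi_1\PP(Y)~,&\check E_\cc(Y)&:=\colim_{K\subseteq Y}\,\pi_1\PP_K(Y)~.
\end{align}
\end{subequations}

\subsection{\label{subsec:Cauchy}Cauchy problem}

We shall show that {\em for every compact subset $K$ of a spacelike Cauchy surface $Y$, restriction gives isomorphisms}
\begin{equation}\label{eqn:Cauchy}
\pi_l\PP_{J(K)}(M)\cong\pi_l\PP_K(Y)~,\qquad\pi_l\PP(M)\cong\pi_l\PP(Y)~,\qquad l=1,2~.
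\end{equation}
We use the well-posedness of the Maxwell equations, see e.g.\ \cite{BBSS}: The map $F\mapsto(F|_Y,(\ast F)|_Y)$ is a bijection from $p$-forms with $\dd F=0=\dd{\ast}F$ to pairs of closed forms on $Y$, and $F$ is supported in $J(K)$ if its data are supported in $K$. (For $p=0,m$ this is trivial.) Given $\omega_Y\in\ZZ(Y)$, there is thus a unique $\omega$ with $\dd\omega=0=\dd\DD\omega$ and $\omega|_Y=(\DD\omega)|_Y=\omega_Y$. The form $\DD\omega$ solves the same problem, so $\DD\omega=\omega$. Since $Y$ is acausal we have $J(K)\cap Y=K$, and it follows that $\ZZ(M)\cong\ZZ(Y)$ and $\ZZ_{J(K)}(M)\cong\ZZ_K(Y)$.
\sk

Moreover, $Y\setminus K$ is a Cauchy surface of $M\setminus J(K)$. The inclusions $Y\subset M$ and $Y\setminus K\subset M\setminus J(K)$ are therefore homotopy equivalences, so the terms in (\ref{eqn:exact}) involving $E_\bbT$ agree as well. The five lemma gives (\ref{eqn:Cauchy}).
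\sk

Now let $f:M\to M'$ be a morphism, regarded as an inclusion, and write $J'$ for causal sets in $M'$. Let $L\subset M$ be compact and put $K=J(L)\cap Y$, which is compact. By causal convexity, an inextendible causal curve in $M'$ through a point of $L$ meets $M$ in an inextendible causal curve of $M$, so it meets $K$. Hence
\begin{equation}\label{eqn:cofinal}
J'(L)\subseteq J'(K)~.
\end{equation}
For $f=\id$ this shows that the sets $J(K)$ with $K\subseteq Y$ are cofinal among all $J(L)$. Consequently $\GG(M)\cong\check E_\cc(Y)$.
\sk

For general $f$ we also obtain that {\em restriction is an isomorphism}
\begin{equation}\label{eqn:excision}
\pi_l\PP_{J'(K)}(M')\cong\pi_l\PP_{J(K)}(M)~,\qquad K\subseteq Y\text{ compact}~,\quad l=1,2~.
\end{equation}
Indeed, choose a compact connected neighborhood of $K$ in $Y$ with smooth boundary. It is acausal in $M'$ by causal convexity. By \cite{BS}, every compact acausal spacelike hypersurface with boundary in a globally hyperbolic spacetime extends to a spacelike Cauchy surface; call this extension $Y'$. By (\ref{eqn:Cauchy}), the two sides of (\ref{eqn:excision}) are $\pi_l\PP_K(Y')$ and $\pi_l\PP_K(Y)$. By (\ref{eqn:exact}) and excision, these depend only on a neighborhood of $K$, where $Y$ and $Y'$ coincide.


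\section{\label{sec:Heis}Quadratic currents and global Heisenberg groups}

\subsection{The local current}

By (\ref{eqn:dsdt}) and (\ref{eqn:isotropic}), the composite of (\ref{eqn:Whitney}) with $Q$ is
\begin{equation}\label{eqn:vanish}
Q\Big(\sum_l\,\dd t_l\wedge\omega^l\Big)=\tfrac12\sum_{l,l'}\,\dd t_l\wedge\dd t_{l'}\wedge\big(\omega^l,\omega^{l'}\big)=0~.
\end{equation}
This is an equality of maps of simplicial sets, so no null-homotopy has to be chosen. We obtain a diagram
\begin{equation}\label{eqn:diagram}
\begin{array}{ccccc}
\mathrm{B}\ZZ(N)&\longrightarrow&\RR(N)&\longleftarrow&\Map(N,B)\\[1mm]
\big\downarrow&&\big\downarrow{\scriptstyle Q}&&\big\downarrow{\scriptstyle q}\\[1mm]
\ast&\longrightarrow&\RR'(N)&\longleftarrow&\Omega^\infty\Gamma(N;\Sigma^{\tau+2}I_\bbZ)
\end{array}
\end{equation}
whose left square commutes by (\ref{eqn:vanish}) and whose right square is filled by $\eta$. The pullback of the top row is $\PP(N)$, and that of the bottom row is
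\begin{equation}
\FF(N):=\Omega^\infty\Gamma(N;\Sigma^{\tau+1}I_\bbT)~.
\end{equation}
Hence (\ref{eqn:diagram}) defines a pointed map $j_0:\PP(N)\to\FF(N)$.
\sk

The source $w$ adds a linear term. Taking coefficients in $\bbQ/\bbZ$, the pairing $b$ induces a map $E_{\bbQ/\bbZ}\wedge\Sigma E\to\Sigma^{\tau+1}I_\bbT$. Pairing with $w$ therefore gives an infinite loop map $\ell_w:\PP(N)\to\Map(N,B)\to\FF(N)$. The {\em quadratic current} is
\begin{equation}
j:=j_0+\ell_w:\PP(N)\longrightarrow\FF(N)~.
\end{equation}
It is natural under restriction to open subsets and to Cauchy surfaces, and under homotopies of backgrounds, because (\ref{eqn:diagram}) and $\ell_w$ are. In particular, it induces maps $j:\PP_S(N)\to\FF_S(N)$.

\subsection{Integration of the current}

Let $K\subset M$ be compact. By global hyperbolicity, $C=J^+(K)\cap J^-(K)$ is compact. For any local system on $M$ there is a Mayer-Vietoris cofiber sequence
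\begin{equation}
\Gamma_C\longrightarrow\Gamma_{J^+(K)}\oplus\Gamma_{J^-(K)}\longrightarrow\Gamma_{J(K)}\stackrel{\partial}{\longrightarrow}\Sigma\,\Gamma_C~.
\end{equation}
The background identifies $\tau$ with $TM$, so the trace (\ref{eqn:trace}) is defined on $\Gamma_C(M;\Sigma^{\tau+1}I_\bbT)$. We define the pointed map
\begin{equation}\label{eqn:Phi}
\Phi_{M,K}:=\tr_M\circ\partial\circ j:\PP_{J(K)}(M)\longrightarrow\Omega^\infty\Sigma^2I_\bbT~.
\end{equation}
No Cauchy surface enters this definition. The maps $\Phi_{M,K}$ are natural under enlarging $K$. They are also natural under restriction along a morphism $M\to M'$ with $K\subset M$. Indeed, causal convexity gives $J'^\pm(K)\cap M=J^\pm(K)$ and $J'^+(K)\cap J'^-(K)=C$, and the trace is compatible with open embeddings.
\sk

We shall also need that {\em for $K\subseteq Y$, the map $\tr_M\circ\partial$ is restriction to $Y$ followed by $\tr_Y$}, up to a universal sign. Here $\tau|_Y=TY\oplus\bbR$. To see this, decompose $M$ into the closed sets $J^\pm(Y)$. For $U\subseteq M$ open, the connecting map $\Gamma(U)\to\Sigma\,\Gamma_{U\cap Y}(U)$ of this decomposition is, naturally in $U$, restriction to $U\cap Y$ followed by the Thom isomorphism of the trivial normal line bundle. Now pass to the fiber of the restriction from $U=M$ to $U=M\setminus J(K)$. Since $J(K)\cap J^\pm(Y)=J^\pm(K)$, the connecting map becomes $\partial$. The Thom isomorphism takes $\tr_Y$ to $\tr_M$, which proves the claim.

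\subsection{\label{subsec:Gauss}Gauss law}

On second homotopy groups, the maps (\ref{eqn:Phi}) define a character
\begin{equation}
\chi_M:\colim_{K\subset M}\,\pi_2\PP_{J(K)}(M)\cong\pi_2\Gamma_\cc(Y;E_\bbT)\longrightarrow\bbT~.
\end{equation}
We call the background {\em admissible} if $\chi_M=0$, and we denote the category of spacetimes with admissible background by $\Loc^{\mathrm{adm}}$. We shall now prove (Q1). For a morphism $M\to M'$, naturality of (\ref{eqn:Phi}) and (\ref{eqn:excision}) show that $\chi_M$ factors through $\chi_{M'}$. Hence admissible backgrounds pull back to admissible backgrounds.
\sk

For existence, first take $w=0$. The fiber of $\PP\to\mathrm{B}\ZZ\times\Map(-,B)$ is $\Omega\RR$. By (\ref{eqn:diagram}), the restriction of $j_0$ to it is $\Omega Q$ followed by $\Omega\RR'\to\FF$. The group $\pi_3\RR_K(Y)$ is a reduced cohomology group of a suspension, where cup products vanish, so $Q$ is zero on it. Thus $\chi_M$ vanishes on the image of the first map in the exact sequence
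\begin{equation}
\pi_2\Gamma_\cc(Y;E_\bbR)\longrightarrow\pi_2\Gamma_\cc(Y;E_\bbT)\longrightarrow\pi_1\Gamma_\cc(Y;E)\longrightarrow\pi_1\Gamma_\cc(Y;E)\otimes\bbR~.
\end{equation}
It follows that $\chi_M$ is a character of the torsion subgroup of $\pi_1\Gamma_\cc(Y;E)$. It takes values in the injective group $\bbQ/\bbZ$, so it extends to a homomorphism $\chi:\pi_1\Gamma_\cc(Y;E)\to\bbQ/\bbZ$.
\sk

Adding $\ell_w$ to the current adds to $\chi_M$ the pairing with $[w|_Y]\in\pi_0\Gamma(Y;E_{\bbQ/\bbZ})$, up to sign. By the duality (\ref{eqn:duality}) with $l=0$, there is a class for which this term is $-\chi$. It extends to $M\simeq Y$, and the resulting background is admissible. This proves (Q1). The argument also shows that every background is admissible if $\pi_1\Gamma_\cc(Y;E)$ is torsion-free.

\subsection{\label{subsec:functor}Functoriality}

Let $M$ be an object of $\Loc^{\mathrm{adm}}$. Each $\Phi_{M,K}$ vanishes on $\pi_2$, so by Appendix \ref{app:ext} it defines a graded central extension $\HH(M,K)$ of $\pi_1\PP_{J(K)}(M)$. These extensions inherit the naturality of (\ref{eqn:Phi}). Their colimit over $K$ is a graded central extension
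\begin{equation}
1\longrightarrow U(1)\longrightarrow\HH(M)\longrightarrow\GG(M)\longrightarrow0~.
\end{equation}
A morphism $f:M\to M'$ gives morphisms of graded extensions
\begin{equation}\label{eqn:zigzag}
\HH(M)\longleftarrow\colim_{K\subset M}\,\HH(M',K)\longrightarrow\HH(M')~.
\end{equation}
The left arrow is restriction. By (\ref{eqn:cofinal}) and (\ref{eqn:excision}) it is an isomorphism on the quotients by $U(1)$, hence it is an isomorphism. We define $\HH(f)$ as its inverse followed by the right arrow.
\sk

Let $g:M'\to M''$ be a second morphism and $h\in\HH(M)$. Write $h$ as the restriction of an element $h''\in\HH(M'',K)$ with $K\subset M$, and let $h'$ be the restriction of $h''$ to $M'$. Then $\HH(f)\,h=h'$, $\HH(g)\,h'=h''$ and $\HH(g\circ f)\,h=h''$. Identities are clearly preserved. Thus {\em $\HH$ is a functor on $\Loc^{\mathrm{adm}}$}.
\sk

Suppose that $f(M)$ contains a Cauchy surface $Y'$ of $M'$. For $L\subset M'$ compact we have $J'(L)\subseteq J'(J'(L)\cap Y')$, so the sets $J'(K)$ with $K\subset M$ are cofinal. The right arrow in (\ref{eqn:zigzag}) is then an isomorphism too, and so is $\HH(f)$.


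\section{\label{sec:obs}Commutators and quantum observables}

\subsection{\label{subsec:pairing}Commutator pairing}

The cross effect $\Delta j:\PP(N)\wedge\PP(N)\to\FF(N)$ is natural in $N$, see Appendix \ref{app:ext}. It equals $\Delta j_0$, because $\ell_w$ is additive. By naturality it induces maps $\PP_S(N)\wedge\PP(N)\to\FF_S(N)$, in which only the first argument has restricted support. We compose with $\tr_M\circ\partial$ and evaluate on the smash product of two loops. This gives a biadditive pairing
\begin{equation}
\sigma:\GG(M)\times\Sol(M)\longrightarrow\pi_2\big(\Sigma^2I_\bbT\big)=\bbT~.
\end{equation}
For a morphism $f:M\to M'$, let $f_\ast:\GG(M)\to\GG(M')$ be the map underlying $\HH(f)$. Naturality gives
\begin{equation}\label{eqn:natural}
\sigma(f_\ast x,y)=\sigma(x,f^\ast y)~,\qquad x\in\GG(M)~,\quad y\in\Sol(M')~.
\end{equation}
We also apply $\sigma$ to $y\in\GG(M)$, by forgetting the support of $y$. It is then the cross effect of (\ref{eqn:Phi}), so Appendix \ref{app:ext} shows that (\ref{eqn:Heis}) holds in $\HH(M)$.
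\sk

The map $\Delta j$ is obtained by taking cross effects in (\ref{eqn:diagram}). There $\Delta q\simeq b$, and $\Delta Q$ is the wedge product (\ref{eqn:wedge}). On a Cauchy surface, $\sigma$ is thus given by multiplying classes with $b$ and curvatures with the wedge product, comparing the two by the homotopy $\Delta\eta$, and integrating over $Y$. This is the differential refinement of $b$ in the sense of \cite{HS}. Together with Subsection \ref{subsec:Cauchy}, this proves (Q2).
\sk

In our examples the pairing does not depend on the comparison homotopy. Two such homotopies differ by a class in $H^{m+1}(X_+\wedge B\wedge B;\bbR)$, and $X$ has no odd real cohomology. For chiral fields and type IIB this group is zero. For type IIA we use that $\sigma$ only involves loops, so that only the image of the class in $H^{9}(X_+\wedge\Omega B\wedge\Omega B;\bbR)=0$ matters. Hence $\sigma$ is the integrated product used in \cite{FMSa}, with the Ramond-Ramond field strengths normalized by $\sqrt{\hat A}$ as in \cite{MW}.
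\sk

We now compute $\sigma$ on topologically trivial and on flat fields. Let $\PP^0$ be the fiber of $\PP\to\Map(-,B)$, which is also the fiber of $\mathrm{B}\ZZ\to\RR$. For a form $\alpha$ of total degree $-1$ on $Y$, consider the closed form
\begin{equation}
\Theta_\alpha:=-\dd(u\,\dd s\wedge\alpha)=u\,\dd s\wedge\dd\alpha-\dd u\wedge\dd s\wedge\alpha
\end{equation}
on $[0,1]^2\times Y$, with coordinates $(u,s)$ on the square. It is a null-homotopy of the loop $\dd s\wedge\dd\alpha$ in $\RR(Y)$. It therefore defines an element $a(\alpha)\in\pi_1\PP^0(Y)$ with curvature $\dd\alpha$, which has compact support if $\alpha$ does. If $\alpha$ is closed, then $a(\alpha)$ is, up to sign, the image of its class in $\pi_1\Gamma(Y;E_\bbR)$. {\em For $x\in\check E_\cc(Y)$, $y\in\check E(Y)$ and $v\in\pi_1\Gamma(Y;E_{\bbQ/\bbZ})$, the following identities hold in $\bbT$:}
\begin{subequations}\label{eqn:values}
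\begin{align}
\sigma\big(a(\alpha),y\big)&=\int_Y(\alpha,\omega_y)\qquad\text{for $\alpha$ of compact support}~,\label{eqn:valueA}\\
\sigma\big(x,a(\alpha)\big)&=\pm\int_Y(\alpha,\omega_x)\qquad\text{for any }\alpha~,\label{eqn:valueB}\\
\sigma(x,v)&=\pm\,\tr_Y\,b\big([x],v\big)~.\label{eqn:valueC}
\end{align}
\end{subequations}
The signs are universal. We fix the sign convention for $\partial$ so that (\ref{eqn:valueA}) holds as written; the other two signs will play no role.
\sk

To prove (\ref{eqn:valueA}), restrict the cross effect of (\ref{eqn:diagram}) to $\PP^0\wedge\PP$. The map to $\Map(Y,B)\wedge\Map(Y,B)$ is then trivialized, so $\Delta j$ factors through $\Omega\RR'\to\FF$. It is the loop formed by two null-homotopies of the wedge product. One comes from the first argument, and the other is the constant one provided by (\ref{eqn:vanish}). On $a(\alpha)\wedge y$ it is therefore represented by the form
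\begin{equation}\label{eqn:cube}
\big\langle\Theta_\alpha\wedge(\dd t\wedge\omega_y)\big\rangle=\dd u\wedge\dd s\wedge\dd t\wedge(\alpha,\omega_y)
\end{equation}
on $[0,1]^3\times Y$, where the term with $(\dd\alpha,\omega_y)$ has dropped out by (\ref{eqn:isotropic}). The trace of this class is its integral, which gives (\ref{eqn:valueA}). Exchanging the two arguments gives (\ref{eqn:valueB}).
\sk

To prove (\ref{eqn:valueC}), let $B_\flat$ be the base point component of $\Omega^\infty E_{\bbQ/\bbZ}$ and let $\delta:B_\flat\to B$ be the Bockstein map. The space $\Map(Y,B_\flat)$ maps to the fiber of $\PP(Y)\to\mathrm{B}\ZZ(Y)$. On $\PP(Y)\wedge\Map(Y,B_\flat)$, the null-homotopy of the wedge product is the one coming from the second argument. Hence $\Delta j$ is induced there by a map
\begin{equation}
B\wedge B_\flat\longrightarrow\Omega^\infty\Sigma^{\tau+1}I_\bbT
\end{equation}
over $X$ which lifts $b\circ(\id\wedge\delta)$. Up to sign, the pairing $b$ with coefficients in $\bbQ/\bbZ$ is another lift. Two lifts differ by an element of $H^{m+1}(X_+\wedge B\wedge B_\flat;\bbR)$. This group vanishes, because $B_\flat$ is a connected infinite loop space with torsion homotopy groups. This proves (\ref{eqn:valueC}).

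\subsection{\label{subsec:sep}Separation of configurations}

We shall show that {\em if $y\in\Sol(M)$ satisfies $\sigma(x,y)=0$ for all $x\in\GG(M)$, then $y=0$}. No finiteness assumption on the topology of $M$ is needed. By (\ref{eqn:Cauchy}) we may work on $Y$. Applying (\ref{eqn:valueA}) to all real multiples of all $\alpha$ gives $\omega_y=0$. By (\ref{eqn:exact}), $y$ then lies in $\pi_1\Gamma(Y;E_\bbT)$.
\sk

The sequence $0\to\bbQ\to\bbR\oplus\bbQ/\bbZ\to\bbT\to0$ splits, so we can write $y=v+a(\alpha)$ with $v\in\pi_1\Gamma(Y;E_{\bbQ/\bbZ})$ and $\alpha$ closed. By (\ref{eqn:valueB}) and (\ref{eqn:valueC}), the number $\int_Y(\alpha,\omega_x)$ is rational for all $x$. By the de Rham theorem, every element of $\pi_0\Gamma_\cc(Y;E)$ is of the form $[x]$. By (D2), the class of $\alpha$ therefore corresponds under (\ref{eqn:duality}) to a homomorphism with rational values. Comparing (\ref{eqn:duality}) for $A=\bbQ$ and $A=\bbR$, we see that this class comes from $\pi_1\Gamma(Y;E_\bbQ)$. We may thus absorb $a(\alpha)$ into $v$. Now (\ref{eqn:valueC}) and (\ref{eqn:duality}) for $A=\bbQ/\bbZ$ give $v=0$, hence $y=0$.

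\subsection{Quantum field theory functor}

Let $\Alg(M)$ be the universal $C^\ast$-algebra generated by a unitary representation of the discrete group $\HH(M)$ in which $U(1)$ acts by the corresponding scalars. This is a twisted group $C^\ast$-algebra of $\GG(M)$. The twisted regular representation shows that lifts of distinct elements of $\GG(M)$ are linearly independent in it. The grading of $\HH(M)$ induces a grading of $\Alg(M)$, and the universal property makes $\Alg$ a functor on $\Loc^{\mathrm{adm}}$. Property (Q4) follows from Subsection \ref{subsec:functor}.
\sk

To prove (Q3), let $f_1:M_1\to M$ and $f_2:M_2\to M$ have causally disjoint images. Any $y\in f_{2\ast}\GG(M_2)$ is supported in $J(K)$ for a compact set $K\subset f_2(M_2)$. This set does not meet $f_1(M_1)$, so $f_1^\ast y=0$. By (\ref{eqn:natural}) we have $\sigma(f_{1\ast}x,y)=0$ for all $x\in\GG(M_1)$. By (\ref{eqn:Heis}), the generators of the two subalgebras graded commute.
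\sk

To prove (Q5), let $f:M\to M'$. The compact group $\Hom(\GG(M'),\bbT)$ acts continuously on $\Alg(M')$ by $\lambda\cdot\tilde y=\ee^{2\pi\ii\,\lambda(y)}\,\tilde y$. For $x\in\GG(M)$, put $\lambda_x(y)=\sigma(x,f^\ast y)$. By (\ref{eqn:Heis}) and (\ref{eqn:natural}), a homogeneous element of $\Alg(M')$ graded commutes with $\HH(f)\,\tilde x$ if and only if it is fixed by $\lambda_x$. The graded commutant is thus the fixed point algebra of the closure $\Lambda$ of the subgroup $\{\lambda_x\}$.
\sk

Averaging over $\Lambda$ is a continuous projection onto this algebra. It fixes $\tilde y$ if $\lambda_x(y)=0$ for all $x$, and it annihilates $\tilde y$ otherwise. By Subsection \ref{subsec:sep}, the first case occurs precisely when $f^\ast y=0$ in $\Sol(M)$. This proves the first part of (Q5). If $M$ has compact Cauchy surfaces, then $\GG(M)=\Sol(M)$, and the case $f=\id$ gives the second part.

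\subsection{Weyl operators}

We finally show that {\em the relations (\ref{eqn:Weyl}) are recovered, without further choices, for globally defined gauge potentials}. On $\PP^0$ the current factors through $\Omega\RR'$, so (\ref{eqn:Phi}) lifts naturally to a map $\PP^0_{J(K)}(M)\to K(\bbR,2)$. This map vanishes on $\pi_2$ by the argument in Subsection \ref{subsec:Gauss}. It therefore defines a central extension of $\pi_1\PP^0_{J(K)}(M)$ by $\bbR$, which maps to the even part of $\HH(M)$.
\sk

Since $Q(-\Theta)=Q(\Theta)$, inversion lifts to a natural automorphism $\iota$ of this extension which fixes $\bbR$. As $\bbR$ is uniquely divisible by $2$, every $x$ has a unique lift $\hat x$ with $\iota(\hat x)=\hat x^{-1}$. Write $\hat x\,\hat y=c\cdot\widehat{x+y}$ with $c$ central. Applying $\iota$ gives $\hat y\,\hat x=c^{-1}\cdot\widehat{x+y}$, so $c$ is one half of the real commutator, which was computed in (\ref{eqn:cube}). Let $W(\alpha)\in\Alg(M)$ be the image of $\widehat{a(\alpha)}$, for $\alpha$ compactly supported on $Y$. We conclude that
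\begin{equation}
W(\alpha)\,W(\alpha')=\exp\Big(\pi\ii\int_Y(\alpha,\dd\alpha')\Big)\,W(\alpha+\alpha')~.
\end{equation}


\appendix

\section{\label{app:dual}Dualizing spectra and traces}

We recall some standard facts, see \cite{HS,FMSa,FH21}. For an injective Abelian group $A$, the spectrum $I_A$ is defined by $[F,I_A]=\Hom(\pi_0F,A)$. One has $I_\bbR\simeq H\bbR$. The Anderson dual $I_\bbZ$ of the sphere is the fiber of $I_\bbR\to I_\bbT$, so there are exact sequences
\begin{equation}\label{eqn:UCT}
0\longrightarrow\Ext(\pi_{k-1}F,\bbZ)\longrightarrow[F,\Sigma^kI_\bbZ]\longrightarrow\Hom(\pi_kF,\bbZ)\longrightarrow0~.
\end{equation}
We write $I_AF$ for the spectrum of maps from $F$ to $I_A$. If $F$ has finitely generated homotopy groups, then $(I_\bbZ F)_A\simeq I_AF$ for $A=\bbQ,\bbR,\bbQ/\bbZ,\bbT$.
\sk

Let $L$ be a local system of spectra on a manifold $N$. Compactly supported sections form a homotopy cosheaf, and $\Gamma_\cc(N;L)$ is the homotopy colimit of its values on the poset of open discs in $N$, cf.\ \cite[Section 5.5]{Lurie}. The value on a disc around $z$ is $\Sigma^{-T_zN}L_z$. This gives Atiyah duality in the form
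\begin{equation}\label{eqn:Atiyah}
\Gamma_\cc(N;L)\simeq\colim_{z\in N}\,\Sigma^{-T_zN}L_z~,
\end{equation}
where the colimit is over the homotopy type of $N$. For $L=\Sigma^{TN}F$ the right-hand side is $N_+\wedge F$. Collapsing $N$ to a point defines the trace
\begin{equation}\label{eqn:trace}
\tr_N:\Gamma_\cc(N;\Sigma^{TN}F)\longrightarrow F~.
\end{equation}
It is natural in $F$ and under open embeddings. For $F=H\bbR$ and $N$ oriented, it is given by integration of forms.
\sk

Let $Y$ be a Cauchy surface in a spacetime with background, and let $A=\bbQ$, $\bbR$ or $\bbQ/\bbZ$. By (D2) we have $E_A\simeq\Sigma^{TY+1}I_AE$ over $Y$. Taking sections and using (\ref{eqn:Atiyah}) gives $\Gamma(Y;E_A)\simeq\Sigma\,I_A\Gamma_\cc(Y;E)$. Hence $\tr_Y\circ b$ induces isomorphisms
\begin{equation}\label{eqn:duality}
\pi_l\Gamma(Y;E_A)\cong\Hom\big(\pi_{1-l}\Gamma_\cc(Y;E),A\big)~.
\end{equation}


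\section{\label{app:ext}Graded central extensions from pointed maps}

A graded central extension of an Abelian group $G$ is a central extension by $U(1)$ together with a homomorphism $|\cdot|:G\to\bbZ_2$. The infinite loop space $\Omega^\infty\Sigma I_\bbT$ has $\pi_0=\bbZ_2$, $\pi_1=\bbT$, no higher homotopy groups, and non-trivial multiplication by the Hopf element. It is therefore the Picard groupoid of $\bbZ_2$-graded Hermitian lines with the Koszul sign rule, see e.g.\ \cite{FH21}.
\sk

Let $P$ be an infinite loop space and $\Phi:P\to\Omega^\infty\Sigma^2I_\bbT$ a pointed map, not necessarily additive, which vanishes on $\pi_2$. Then $\Omega\Phi$ is a monoidal functor $\gamma\mapsto L_\gamma$ from the fundamental groupoid of $\Omega P$ to graded lines, and it sends all automorphisms to identities. Consider pairs $(\gamma,e)$, where $\gamma$ is a loop and $e\in L_\gamma$ is a unit vector, and identify pairs which are related by a homotopy of loops. Concatenation of loops makes the set of classes a graded central extension of $\pi_1P$. A pointed map $P'\to P$ over $\Omega^\infty\Sigma^2I_\bbT$ induces a morphism of extensions. This morphism depends only on the homotopy class over $\Omega^\infty\Sigma^2I_\bbT$ and is compatible with composition. The same construction with $K(\bbR,2)$ as target gives central extensions by $\bbR$.
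\sk

The fiber of $\Sigma^\infty(P\times P)\to\Sigma^\infty P\oplus\Sigma^\infty P$ is naturally equivalent to $\Sigma^\infty(P\wedge P)$. Addition in $P$ therefore gives a map $\Sigma^\infty(P\wedge P)\to\Sigma^\infty P$, which is natural for infinite loop maps. The {\em cross effect} $\Delta\Phi$ of a pointed map $\Phi$ from $P$ to an infinite loop space is defined by precomposing with it. Its pullback to $P\times P$ is $\Phi(x+y)-\Phi(x)-\Phi(y)$.
\sk

For $x,y\in\pi_1P$, put $\sigma(x,y)=\Delta\Phi(x\wedge y)\in\bbT$. {\em Then (\ref{eqn:Heis}) holds in the extension defined by $\Phi$.} To see this, consider the map $S^1\times S^1\to P$ given by the sum of $x$ and $y$. Its composite with $\Phi$ classifies the pullback of the extension to $\bbZ^2$. This composite is the sum of three maps: $\Phi\circ x$ on the first circle, $\Phi\circ y$ on the second circle, and $\sigma(x,y)$ on the quotient $S^1\wedge S^1$. Sums of maps correspond to graded tensor products of extensions. In the tensor product of the first two, the lifts of the generators of $\bbZ^2$ commute up to the Koszul sign $(-1)^{|x|\,|y|}$. The third is the ungraded extension of $\bbZ^2$ with class $\sigma(x,y)\in H^2(\bbZ^2;\bbT)\cong\bbT$. With the appropriate orientation of $S^1\wedge S^1$, its commutator is $\ee^{2\pi\ii\,\sigma(x,y)}$. Multiplying the two factors gives (\ref{eqn:Heis}).


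\end{document}
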